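\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}

\title{Indecomposable limits of sheaves and representations}
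\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in a one-parameter family of coherent sheaves or modules with indecomposable general member, the special member can always be replaced by an indecomposable one. The replacement preserves semistability and local freeness. It follows that, in a family of finite dimensional algebras, having an indecomposable module of a given dimension is a closed condition. We also prove a Borel fixed point theorem for indecomposable objects, and a version of the limit theorem for algebraic stacks with affine diagonal.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways of singling out the basic objects among sheaves or representations. Geometric invariant theory selects the semistable ones. They have proper moduli spaces, because a family of semistable sheaves over a punctured disc has a semistable limit by Langton's theorem \cite{Lan75}. The Krull--Schmidt theorem selects the indecomposable ones. They are the subject of Atiyah's classification of bundles on an elliptic curve \cite{Ati57}, and their numbers over finite fields are given by the polynomials of Kac \cite{Kac83} for quivers and of Schiffmann \cite{Sch16} for curves. The indecomposable objects form only a constructible subset of the stack of all objects. In general it is neither open nor closed, and it has no separated moduli space. In this article we settle the question of whether it is nevertheless complete: does a family of indecomposable objects have an indecomposable limit?

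Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$. Let $X$ be a proper $R$-scheme, and let $\A$ be a quasi-coherent sheaf of associative $\O_X$-algebras.
\begin{itemize}
\item By a \emph{sheaf} we mean a left $\A$-module that is coherent over $\O_X$. We use the same word on the fibers $X_K$ and $X_k$.
\item A \emph{family} is a sheaf $\F$ that is flat over $R$. Its fibers are denoted by $\F_K$ and $\F_k=\F/\pi\F$.
\item A nonzero sheaf on a fiber is \emph{indecomposable} if it is not a direct sum of two nonzero sheaves. It is \emph{absolutely indecomposable} if it stays so over an algebraic closure of the ground field.
\end{itemize}
For $\A=\O_X$ we get ordinary coherent sheaves, and for the symmetric algebra of a vector bundle we get Higgs sheaves. For $X=\Spec R$ a family is a lattice in a finite dimensional representation of an arbitrary algebra or group.

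The answer is known to be positive when the general member satisfies a stronger condition. If $\F_K$ is stable and its numerical class admits no strictly semistable sheaves, Langton's limit is stable, hence indecomposable. For irreducible representations of finite groups, Thompson \cite{Tho67} constructed lattices whose reduction has a simple head. Ribet's lemma \cite[Proposition 2.1]{Rib76} and its extensions \cite{Bel03} produce nonsplit reductions of irreducible $p$-adic representations. The semistable reduction theorem for stacks \cite{AHH23} requires a stratification by instability. An indecomposable object may be unstable for every stability condition and may have many endomorphisms, so these results do not apply to it. We have not found the general question treated in the literature. We prove

\begin{theorem}\label{thm:limit}
Let $\F$ be a family.
\begin{enumerate}
\item If $\F_K$ is indecomposable, then there is a family $\F'\subset\F$ such that $\F'_K=\F_K$ and $\F'_k$ is indecomposable. Moreover, $\F'_k$ is obtained from $\F_k$ by repeatedly taking direct summands and extensions.
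\item If $\F_K$ is absolutely indecomposable, then after a finite extension of $R$ the same holds with $\F'_k$ absolutely indecomposable.
\end{enumerate}
\end{theorem}

In particular, if $\F_k$ is locally free, pure, or semistable, then so is $\F'_k$. Part (1) needs no base change, and $R$ may have mixed characteristic.

Gabriel \cite{Gab75} and Geiss \cite{Gei95} showed that infinite and wild representation type are preserved when an algebra degenerates. Theorem \ref{thm:limit} gives a statement of this kind in each single dimension.

\begin{corollary}\label{cor:closed}
Let $S$ be a noetherian scheme and let $\Lambda$ be a finite locally free $\O_S$-algebra. For $d\ge1$, let $S_d$ be the set of points $s\in S$ such that the geometric fiber $\Lambda_{\bar s}$ has an indecomposable module of dimension $d$. Then $S_d$ is closed.
\end{corollary}

For $S=\Spec\Z$ this says that the dimension of an indecomposable module in characteristic $0$ occurs in every characteristic. For quivers without relations this is part of Kac's theorem \cite{Kac83}.

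Completeness also leads to fixed points. Let $k$ be algebraically closed, and let $B$ be a smooth connected solvable linear algebraic group over $k$. We consider two situations.
\begin{itemize}
\item[(a)] $B$ acts on a projective $k$-scheme with a linearized ample line bundle. The \emph{objects} are the Gieseker semistable sheaves with a fixed Hilbert polynomial.
\item[(b)] $B$ acts by automorphisms on a finite dimensional $k$-algebra. The \emph{objects} are the modules of a fixed dimension.
\end{itemize}

\begin{theorem}\label{thm:fixed}
For every indecomposable object $E$ there is an indecomposable object $E'$ in the closure of the set of $B$-translates of $E$ such that $b^*E'\cong E'$ for all $b\in B(k)$. If $B$ is a torus, then $E'$ admits a $B$-equivariant structure.
\end{theorem}

Numerical invariants are constant on this closure, which is connected. So we get

\begin{corollary}\label{cor:toric}
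On a smooth projective toric variety, the Chern character of an indecomposable semistable sheaf is also that of an indecomposable semistable torus equivariant sheaf. Over a finite dimensional $\Z^r$-graded algebra, the dimension vector of an indecomposable module is also that of an indecomposable gradable module. \qed
\end{corollary}

For path algebras without relations, the second statement follows from the formula of Franzen and Weist for the value of the Kac polynomial at $1$ \cite{FW18}. The first statement is false for stable sheaves (Example \ref{ex:P2}).

A sheaf is absolutely indecomposable exactly when the scalars form a maximal torus of its automorphism group. In this form the question makes sense for any moduli problem, and in characteristic $0$ it has the same answer.

\begin{theorem}\label{thm:stack}
Let $k$ be algebraically closed of characteristic $0$, and let $\M$ be an algebraic stack locally of finite type over $k$ with affine diagonal. For any $\xi\in\M(k[[\pi]])$ there are $e\ge1$ and $\xi'\in\M(k[[\pi^{1/e}]])$ such that
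\begin{enumerate}
\item $\xi'\cong\xi$ over $k((\pi^{1/e}))$,
\item the special fiber $\xi_k$ lies in the closure of $\xi'_k$,
\item a maximal torus of $\Aut(\xi'_k)$ acts faithfully on the generic fiber of $\xi'$.
\end{enumerate}
\end{theorem}

Thus a degeneration never has to acquire new torus symmetries, and by (2) every open property of the special fiber is kept. When $\M$ has a good moduli space, the partial desingularizations of \cite{Kir85,ER21} remove stabilizers globally over the stable locus. Theorem \ref{thm:stack} concerns only one-parameter families, but it needs no good moduli space and no reductivity.

The proofs are short. Elementary modifications, and the passage from an infinite chain of them to a flat quotient, are Langton's tools (see \cite[Section 2.B]{HL10}). We apply them to direct summands in place of destabilizing subsheaves, and we measure progress by the dimension of the endomorphism algebra of the special fiber.

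\section{Proof of Theorem \ref{thm:limit}}

Since $X$ is proper over $R$, every nonempty closed subset of $X$ meets $X_k$. We use this in the following form:
\begin{equation}\label{eq:supp}
\text{a coherent $\O_X$-module with zero stalks along $X_k$ is zero.}
\end{equation}
For sheaves $E,E'$ on $X_k$ we write $\hom(E,E')=\dim_k\Hom_\A(E,E')$, which is finite. The first lemma is standard.

\begin{lemma}\label{lem:end}
If $0\to D\to E\to C\to0$ is a nonsplit exact sequence of sheaves on $X_k$, then $\hom(E,E)<\hom(C\oplus D,C\oplus D)$.
\end{lemma}
\begin{proof}
Left exactness of $\Hom$ gives
\begin{align*}
\hom(E,E)&\le\hom(C,E)+\hom(D,E),\\
\hom(D,E)&\le\hom(D,D)+\hom(D,C),\\
\hom(C,E)&\le\hom(C,D)+\hom(C,C).
\end{align*}
The last inequality is strict, because the identity of $C$ does not lift to $E$.
\end{proof}

Let $\F$ be a family with $\F_k=C\oplus D$, and let $\F^1\subset\F$ be the preimage of $C$. Then $\pi\F\subset\F^1$, so $\F^1$ is a family with the same generic fiber as $\F$. Multiplication by $\pi$ identifies $D=\F/\F^1$ with $\pi\F/\pi\F^1$. Hence there is an exact sequence
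\begin{equation}\label{eq:mod}
0\to D\to\F^1_k\to C\to0 .
\end{equation}

\begin{defn}
We call $\F^1$ a \emph{split modification} of $\F$. We say that $\F$ is \emph{minimal} if $\hom(\F_k,\F_k)\le\hom(\F'_k,\F'_k)$ for every $\F'$ obtained from $\F$ by finitely many split modifications.
\end{defn}

\begin{prop}\label{prop:lift}
Let $\F$ be a minimal family, and suppose that $\F_k=C\oplus D$. Then $\F=\G\oplus\cH$ for some subsheaves $\G,\cH$ with $\G_k=C$ and $\cH_k=D$.
\end{prop}
\begin{proof}
We construct a chain of split modifications $\F=\F^0\supset\F^1\supset\cdots$ together with decompositions
$$\F^j_k=C^j\oplus D^j,\qquad C^j\cong C,\quad D^j\cong D.$$
Start with $C^0=C$ and $D^0=D$. Given the $j$-th decomposition, let $\F^{j+1}\subset\F^j$ be the preimage of $C^j$, and put $D^{j+1}=\pi\F^j/\pi\F^{j+1}$. By \eqref{eq:mod}, $\F^{j+1}_k$ is an extension of $C^j$ by $D^{j+1}\cong D$. It splits, by Lemma \ref{lem:end} and the minimality of $\F$. Let $C^{j+1}$ be any complement of $D^{j+1}$.

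The map $\F^{j+1}_k\to\F^j_k$ kills $D^{j+1}$ and takes $C^{j+1}$ isomorphically onto $C^j$. So for $i<j$ the composite $\F^j_k\to\F^i_k$ has image $C^i$ and kernel $D^j$. The statement about the image, and the statement about the kernel for $i=0$, read
\begin{align}
\F^j+\pi\F^i&=\F^{i+1},\label{eq:sum}\\
\F^j\cap\pi\F&=\pi\F^{j-1}.\label{eq:cap}
\end{align}
Induction on $i$ using \eqref{eq:sum} gives $\F^j+\pi^i\F=\F^i$ for $0\le i\le j$. Therefore the quotients $\cQ_j=\F/\F^j$ satisfy
$$\cQ_{j+1}/\pi^j\cQ_{j+1}=\cQ_j.$$
They form a coherent quotient of the formal completion of $\F$ along $X_k$.

By Grothendieck's existence theorem \cite[5.1.4]{Gro61}, completion is an equivalence between coherent modules on $X$ and on its formal completion. So there is a coherent $\O_X$-submodule $\G\subset\F$ with
$$\G+\pi^j\F=\F^j\qquad\text{for all }j.$$
Put $\cQ=\F/\G$. By Krull's intersection theorem and \eqref{eq:supp}, a coherent submodule of $\cQ$ that is contained in $\pi^j\cQ$ for all $j$ is zero. We apply this twice.

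Firstly, $\A\G$ is a quasi-coherent submodule of $\F$, hence coherent, and it lies in every $\F^j$. Its image in $\cQ$ is therefore zero. So $\G$ is an $\A$-submodule.

Secondly, let $x$ be a local section of $\F$ with $\pi x\in\G$. By \eqref{eq:cap} and the flatness of $\F$, we have $x\in\F^{j-1}$ for all $j\ge1$. Hence the kernel of $\pi$ on $\cQ$ is zero, and $\cQ$ is flat over $R$.

It follows that $\G_k\to\F_k$ is injective. Its image is $\F^1/\pi\F=C$. Exchanging the roles of $C$ and $D$, we get a subsheaf $\cH\subset\F$ with $\cH_k=D$. The map $\G\oplus\cH\to\F$ is an isomorphism on $X_k$. It is surjective by Nakayama's lemma and \eqref{eq:supp}. Since $\F$ is flat, its kernel has zero special fiber, and so vanishes for the same reasons.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
(1) Among the families obtained from $\F$ by finitely many split modifications, choose $\F'$ with $\hom(\F'_k,\F'_k)$ as small as possible. Then $\F'$ is minimal, and $\F'_k\ne0$ by \eqref{eq:supp}. By Proposition \ref{prop:lift}, a nontrivial decomposition of $\F'_k$ would lift to a decomposition of $\F'$ into two nonzero flat sheaves. This would decompose $\F'_K=\F_K$. So $\F'_k$ is indecomposable. The last assertion follows from \eqref{eq:mod}.

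(2) We now allow two operations: split modification, and base change to a discrete valuation ring finite over the current one. The second operation preserves completeness. It also preserves the dimension of the endomorphism algebra of the special fiber over the residue field. Choose a family $\F'$ for which this dimension is smallest, and let $R'$ be its base ring and $k'$ the residue field. Then $\F'$ is minimal after any further finite base change.

Suppose that $\F'_{k'}$ is not absolutely indecomposable. Then it decomposes over a finite extension $k''$ of $k'$. Write $k''/k'$ as a tower of simple extensions and lift the minimal polynomials. This gives a discrete valuation ring $R''$, finite over $R'$, with residue field $k''$. Proposition \ref{prop:lift} over $R''$ contradicts the absolute indecomposability of $\F_K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
The $d$-dimensional representations of $\Lambda$ form a scheme of finite type over $S$. The decomposable ones are the image of the scheme of pairs consisting of a representation and an idempotent endomorphism other than $0$ and $1$. By Chevalley's theorem, the geometrically indecomposable locus and its image $S_d$ are constructible. It remains to show that $S_d$ is stable under specialization.

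Let $s\in S_d$ specialize to $s'\neq s$. Choose a complete discrete valuation ring $R$ and a map $\Spec R\to S$ that takes the generic point to $s$ and the closed point to $s'$. After a finite extension of $R$, there is an absolutely indecomposable $\Lambda_K$-module of dimension $d$. Since $\Lambda_R$ is finite over $R$, the $\Lambda_R$-submodule generated by a basis is a family on $X=\Spec R$. Theorem \ref{thm:limit}(2) now gives $s'\in S_d$.
\end{proof}

The following examples show that Theorem \ref{thm:limit} cannot be improved in the obvious directions.

\begin{example}
The limit is not unique. Let the symmetric group $S_3$ act on the root lattice of type $A_2$ and on its dual, both tensored with $\Z_3$. These two families have the same generic fiber. Their special fibers are the nonsplit extensions of the trivial and the sign character, in the two possible orders.
\end{example}

\begin{example}
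One cannot ask that the limit have only scalar endomorphisms, even if $\F_K$ is absolutely irreducible. Take the $2$-dimensional representation of the dihedral group of order $8$ over $\mathbb{Q}_2$. After any base change, every special fiber is an extension of the trivial character by itself. So it has a nonzero nilpotent endomorphism.
\end{example}

\begin{example}
The base change in part (2) is necessary. Let $R'/R$ be an unramified quadratic extension with Galois involution $\sigma$ and residue field $k'$. Let $\A=R'+\pi R'\sigma$ act on $\F=R'$. Then $\A_K=\End_K(\F_K)$, so $\F_K$ is absolutely irreducible. The only lattices in it are the $\pi^jR'$. On each special fiber $\A$ acts through the field $k'$, so the fiber is indecomposable over $k$ and splits over $k'$.
\end{example}

\section{Proof of Theorem \ref{thm:fixed}}

In both situations the objects are parametrized by a $k$-scheme $Z$ of finite type with an action of $G=\GL_N\times B$, such that the $\GL_N$-orbits are the isomorphism classes. In (b), $Z$ is the scheme of algebra homomorphisms to the $N\times N$ matrices. In (a), it is the usual open subscheme of a Quot scheme of $\O(-n)^{\oplus N}$ with $n\gg0$ \cite[Section 4.3]{HL10}. The required boundedness holds in every characteristic by \cite{Lan04}. Let $R=k[[\pi]]$ and $K=k((\pi))$.

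\begin{lemma}\label{lem:Z}
Let $y\in Z(K)$ represent an indecomposable object. Then there is $g\in\GL_N(K)$ such that $gy$ extends to an $R$-point of $Z$ with indecomposable special fiber.
\end{lemma}
\begin{proof}
The object extends to a family of objects over $R$. In (b) we take the lattice generated by a basis. In (a) we take any flat extension and apply Langton's theorem \cite[Theorem 2.B.1]{HL10}: a flat family with semistable generic fiber has a subfamily with the same generic fiber and semistable special fiber. By Theorem \ref{thm:limit}(1) we may assume that the special fiber is indecomposable, and in (a) still semistable. A basis of the lattice, respectively of the sections of the $n$-th twist of the family, gives the required $R$-point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Consider the indecomposable $k$-points in the closure of the $G$-orbit of $E$. Choose one, $z$, whose orbit $Gz$ has the smallest dimension, and let $E'$ be the corresponding object. The orbits in $\overline{Gz}\setminus Gz$ have smaller dimension, so this set contains no indecomposable $k$-point.

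Let $H\subset B$ be the scheme-theoretic image of the stabilizer $G_z$. There is a morphism
$$p\colon Gz=G/G_z\to B/H,\qquad (g,b)z\mapsto bH .$$
We claim that $B/H$ is proper. If not, it has a $K$-point that does not extend to an $R$-point, even after a finite extension. Every finite extension of $K$ is again a Laurent series field over $k$, so we may assume that this point is $bH$ with $b\in B(K)$.

The algebra $\End(E')$ is local with residue field $k$, so $\End(E')\otimes_kK$ is local. Hence $bz\in Z(K)$ is indecomposable. By Lemma \ref{lem:Z}, some $(g,b)z$ extends to an $R$-point with indecomposable special fiber. This fiber lies in $\overline{Gz}$, and therefore in $Gz$. So the $R$-point factors through $Gz$. Its image under $p$ extends $bH$, which is a contradiction.

By Borel's fixed point theorem, the proper homogeneous space $B/H$ is a point. Thus $G_z\to B$ is surjective, which proves the first assertion.

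Now let $B$ be a torus, and let $T$ be a maximal torus of $G_z$. It maps onto $B$ and contains the scalars $\Gm\subset\GL_N$. The kernel of $T\to B$ is a diagonalizable group scheme of automorphisms of $E'$. Its weight spaces decompose $E'$, so it acts by scalars. Hence
$$1\to\Gm\to T\to B\to1$$
is an exact sequence of tori. Such a sequence splits, and a splitting is a $B$-equivariant structure on $E'$.
\end{proof}

\begin{example}\label{ex:P2}
Consider sheaves of rank $2$ on the complex projective plane with $c_1=0$ and $c_2=2$. The stable ones are classified by their curves of jumping lines, which are the smooth conics in the dual plane. No smooth conic is invariant under the $2$-dimensional torus, so there is no stable equivariant sheaf. An indecomposable semistable one, as promised by Corollary \ref{cor:toric}, is the unique nonsplit extension
$$0\to\I_p\to E'\to\I_q\to0$$
of the ideal sheaves of two distinct fixed points.
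\end{example}

\section{Proof of Theorem \ref{thm:stack}}

We use the following case of the local structure theorem of Alper, Hall and Rydh \cite{AHR20}. Let $x\in\M(k)$, and let $T\subset\Aut(x)$ be a torus. Then there are an affine $T$-scheme $U$ of finite type, a fixed point $u\in U(k)$, and a smooth morphism
$$f\colon [U/T]\to\M,\qquad f(u)=x,$$
with two properties. It induces the inclusion $T\subset\Aut(x)$ at $u$, and the preimage of the residual gerbe of $x$ is the residual gerbe of $u$. In particular, $u$ is the only $k$-point of $U$ that maps to $x$.

\begin{prop}\label{prop:step}
Let $\xi\in\M(k[[\pi]])$ have special fiber $x$, and let $T$ be a maximal torus of $\Aut(x)$. Then one of the following holds.
\begin{enumerate}
\item $T$ acts faithfully on the generic fiber of $\xi$.
\item For some $e\ge1$ there is $\xi'\in\M(k[[\pi^{1/e}]])$, generically isomorphic to $\xi$, whose special fiber $x'$ satisfies $x\in\overline{\{x'\}}$ and $\dim\Aut(x')<\dim\Aut(x)$.
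\end{enumerate}
\end{prop}
\begin{proof}
Write $R=k[[\pi]]$ and $K=k((\pi))$, and take $U,u,f$ as above. Since $U\to\M$ is smooth and $R$ is complete, $\xi$ lifts to a point $y\in U(R)$ with special fiber $u$. Embed $U$ equivariantly as a closed subscheme of a representation of $T$, with $u$ as the origin. In a basis of weight vectors with weights $\chi_1,\dots,\chi_n$, we have $y=(y_1,\dots,y_n)$ with all $y_i\in\pi R$.

Suppose first that $y_i=0$ whenever $\chi_i\neq0$. Then $y$ is fixed by $T$, and we get a homomorphism $T_R\to\Aut(\xi)$ that is injective on the special fiber. Its kernel is closed, because $\Aut(\xi)$ is affine over $R$. The generic fiber of the kernel is $D_K$ for a subgroup $D\subset T$. So the kernel contains $D_R$, and $D$ is trivial. This is case (1).

Otherwise, choose a cocharacter $\lambda$ of $T$ such that $m_i=\langle\lambda,\chi_i\rangle$ is negative for some $i$ with $y_i\ne0$. Let $v$ be the valuation of $K$, and put
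$$s=\min\{\,v(y_i)/|m_i| \;:\; m_i<0,\ y_i\neq0\,\}>0 .$$
Choose $e$ with $es\in\Z$. The point
$$y'=\lambda(\pi^s)\,y=(\pi^{sm_1}y_1,\dots,\pi^{sm_n}y_n)$$
lies in $U(k[[\pi^{1/e}]])$. Its image $\xi'$ in $\M$ is generically isomorphic to $\xi$.

The special fiber $u'$ of $y'$ is not the origin, so $x'=f(u')$ is not isomorphic to $x$. All nonzero coordinates of $u'$ have $m_i<0$. Hence $u$ lies in the closure of $Tu'$, and $x$ lies in the closure of $x'$. Finally, in a smooth chart of $\M$ of relative dimension $r$, the preimage of a $k$-point $w$ is locally closed of pure dimension $r-\dim\Aut(w)$. The preimage of $x$ lies in the boundary of the preimage of $x'$, so $\dim\Aut(x')<\dim\Aut(x)$. This is case (2).
\end{proof}

We apply Proposition \ref{prop:step} repeatedly. Case (2) can occur at most $\dim\Aut(\xi_k)$ times, after which we are in case (1). This finishes the proof of Theorem \ref{thm:stack}. \qed

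\end{document}
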